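# Which set functors have terminal coalgebras?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set functor has an initial algebra if and only if it has a fixed point (Trnková, Adámek, Koubek and Reiterman, 1975). We prove the coalgebraic counterpart. Under set-theoretic hypotheses that hold in Gödel's $L$, an arbitrary set functor $F$ has a terminal coalgebra if and only if it has a fixed point at least as large as $F^\omega1$, and the terminal coalgebra has the least such size. The criterion is false if there is a strongly compact cardinal. We also characterize the functors with cofree coalgebras, prove a theorem that Adámek announced and later withdrew, and determine when the category of sets of size at most $\lambda$ is algebraically cocomplete. For $\lambda=2^{\aleph_0}$, the failure of algebraic cocompleteness is equiconsistent with a measurable cardinal.

## 1. Introduction

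A *set functor* is any functor $F:\mathbf{Set}\to\mathbf{Set}$. A *fixed point* is a set $X$ with $|FX|=|X|$. The terminal coalgebra $\nu F$, if it exists, is a fixed point by Lambek's lemma. We write $F^\omega1$ for the limit of $1\leftarrow F1\leftarrow F^21\leftarrow\cdots$. A category is *algebraically cocomplete* if each of its endofunctors has a terminal coalgebra. The category of sets of size at most $\lambda$ is $\mathbf{Set}_{\le\lambda}$.

### Previous results

A set functor has an initial algebra exactly when it has a fixed point [TAKR]. The dual statement is false [AK]. Terminal coalgebras are known to exist for:

- accessible functors [AM, B, W];
- precontinuous functors [A21];
- functors for which *every* cardinal between some infinite $\lambda$ and $2^\lambda$ is a fixed point [AK]; see [AP] for cofree coalgebras.

The known equivalent conditions refer to the whole transfinite terminal chain [AK] or to the class of all well-pointed coalgebras [AMMS]. To my knowledge, no characterization by fixed points was known under any set-theoretic hypothesis.

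Adámek [A19] announced that, under GCH, a functor whose initial algebra has uncountable regular size has a terminal coalgebra of the same size. In [A21] he withdrew the proof and recovered the statement for precontinuous functors. He also proved there that GCH makes $\mathbf{Set}_{\le\lambda}$ algebraically cocomplete for uncountable regular $\lambda$, and asked what holds without GCH.

### New results

We work in ZFC. Consider two further hypotheses, both true in $L$.

- **(H1)** There is no inner model with a measurable cardinal.
- **(H2)** $2^\kappa<(2^{<\kappa})^{+\omega}$ for every uncountable regular $\kappa$.

Here $\theta^{+\omega}$ is the $\omega$-th cardinal after $\theta$, so (H2) is a weak form of GCH.

**Theorem A.** Assume (H1) and (H2). A set functor $F$ has a terminal coalgebra if and only if some set $X$ satisfies
$$|FX|\le|X|\quad\text{and}\quad|F^\omega1|\le|X|.$$
In that case $|\nu F|$ is the least size of such a set.

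**Theorem B.** Assume (H1) and (H2). A set functor $F$ has cofree coalgebras on all sets if and only if there are arbitrarily large cardinals $\lambda$ with $|F\lambda|\le\lambda=\lambda^{\aleph_0}$.

**Theorem C.** Let $\lambda=\lambda^{<\lambda}$ be uncountable, with $2^\lambda<\lambda^{+\omega}$. Every set functor with $|F\lambda|\le\lambda$ has a terminal coalgebra of size at most $\lambda$. In particular, the statement of [A19] quoted above holds under GCH for all set functors.

**Theorem D.** Assume (H1), and let $\lambda$ be infinite. Then $\mathbf{Set}_{\le\lambda}$ is algebraically cocomplete if and only if $\lambda^{\aleph_0}=\lambda$. For $\lambda<\aleph_\omega$ this holds in ZFC.

Some hypothesis against large cardinals is unavoidable.

**Theorem E.**

1. If there is a strongly compact cardinal, the criteria of Theorems A and B are false.
2. If there is a measurable cardinal, then in some forcing extension $\mathbf{Set}_{\le2^{\aleph_0}}$ is not algebraically cocomplete. That extension also has set functors $F,F'$ with $|F^\omega1|=|F'^\omega1|$ and $|FX|=|F'X|$ for all $X$, exactly one of which has a terminal coalgebra.

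By Theorems D and E, the statement "$\mathbf{Set}_{\le2^{\aleph_0}}$ is not algebraically cocomplete" is equiconsistent with a measurable cardinal. I do not know whether (H2) can be omitted from Theorems A and B.

The main difficulty is that a single inequality $|F\lambda|\le\lambda$ gives no bound on $F$ at larger sets. The terminal chain can pass through such sets, and their elements need not have small supports. Lemma 2 shows that they nevertheless have small supports *as seen by maps into $\lambda$*. This turns out to be enough.

## 2. Small supports

In Sections 2 and 3, fix an infinite cardinal $\lambda$, and let
$$\kappa=\text{the least cardinal with }\lambda^\kappa>\lambda.$$
Then $\omega\le\kappa\le\operatorname{cf}\lambda$ and $\lambda^{<\kappa}=\lambda$. Moreover $\kappa$ is regular, since otherwise $\lambda^\kappa=(\lambda^{<\kappa})^{\operatorname{cf}\kappa}=\lambda$. Call a set *small* if its size is less than $\kappa$.

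An ultrafilter is *$\kappa$-indecomposable* if every map from its underlying set to $\kappa$ is bounded on some member. It is *uniform* if all its members have the same size. We use the following hypothesis.

> $D(\lambda)$: no cardinal $\mu$ with $\kappa<\mu\le\lambda$ carries a uniform $\kappa$-indecomposable ultrafilter.

It holds in each of these cases.

- (H1) holds. This is Donder's theorem [D]; see [U, Proposition 6.5] for this formulation.
- $\lambda<\kappa^{+\omega}$. Indeed, for regular $\theta$, every $\theta$-indecomposable ultrafilter is $\theta^+$-indecomposable [KP], while a uniform ultrafilter on $\theta$ is not $\theta$-indecomposable.
- $\kappa=\omega$ and no cardinal $\le\lambda$ is measurable. Here $\omega$-indecomposable means countably complete.

Let $F$ be an endofunctor of $\mathbf{Set}$ or of $\mathbf{Set}_{\le\lambda}$ with $|F\lambda|\le\lambda$. A nonempty set $X$ of size at most $\lambda$ is a retract of $\lambda$, so $|FX|\le\lambda$.

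For nonempty $X$, say that $S\subseteq X$ *supports* $a\in FX$ if $Ff(a)=Fg(a)$ for all $f,g:X\to Y$ that agree on $S$. Call $S$ a *$\lambda$-support* if this holds whenever $|Y|\le\lambda$; it suffices to test $Y=\lambda$.

Supports are closed under finite intersections. Indeed, if $f,g$ agree on $S\cap S'$, some map agrees with $f$ on $S$ and with $g$ on $S'$.

The first lemma adapts Koubek's almost-disjointness argument [K], also used in [AMV, A21]. For $\operatorname{cf}\lambda=\omega$ it is essentially in [A21, §6].

**Lemma 1.** Assume $D(\lambda)$. If $0<|X|\le\lambda$, every $a\in FX$ has a small support.

*Proof.* We first show that every $c:X\to\kappa$ is bounded on some support of $a$. Let $W$ be the set of sequences in $\lambda$ of length less than $\kappa$, so $|W|=\lambda$. For $b:\kappa\to\lambda$ define
$$e_b:X\to X\times W,\qquad e_b(x)=(x,\ b{\restriction}c(x)).$$
Since $|F(X\times W)|\le\lambda<\lambda^\kappa$, there are $b\ne b'$ with $Fe_b(a)=Fe_{b'}(a)$. Let $\alpha$ be their first difference. Then $e_b(x)=e_{b'}(x')$ holds exactly when $x=x'$ and $c(x)\le\alpha$.

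So if $f,g$ agree on $\{x:c(x)\le\alpha\}$, there is a map $h$ with $he_b=f$ and $he_{b'}=g$. Hence $Ff(a)=Fg(a)$, and that set supports $a$.

Suppose $a$ has no small support. Then some ultrafilter contains all supports and all complements of small sets. It is $\kappa$-indecomposable. Its restriction to a member of least size $\mu$ is uniform, and $\kappa\le\mu\le\lambda$. The case $\mu=\kappa$ is impossible, and $\mu>\kappa$ contradicts $D(\lambda)$. ∎

The next proof uses an Ulam matrix, in the spirit of [KP] and of Mazur's work on sequentially continuous maps [M].

**Lemma 2.** Assume $D(\lambda)$, and let $F$ be defined on all sets. If $0<|X|<\lambda^{+\omega}$, every $a\in FX$ has a small $\lambda$-support.

*Proof.* Lemma 1 covers $|X|\le\lambda$. Suppose the assertion holds up to size $\theta=\lambda^{+n}$. Hausdorff's formula gives $\theta^{<\kappa}=\theta$. Let $X=\theta^+$ and $a\in FX$, and write $v(f)=Ff(a)$ for $f:X\to\lambda$. The induction hypothesis, applied to $Fp(a)$, gives:

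> (∗) If $p:X\to Z$ is onto and $|Z|\le\theta$, there is a small $S\subseteq Z$ such that $v(f)=v(g)$ whenever $f,g$ factor through $p$ and agree on $p^{-1}[S]$.

*Step 1. For every $f$ there is $\gamma(f)<\theta^+$ such that $v(g)=v(f)$ whenever $g$ agrees with $f$ below $\gamma(f)$.*

Suppose not. For each $\gamma<\theta^+$, choose $g_\gamma$ agreeing with $f$ on $\gamma+1$ and satisfying $v(g_\gamma)\ne v(f)$. Choose injections $e_x:x\to\theta$ for $x<\theta^+$, and put $e_x(\gamma)=0$ for $\gamma\ge x$.

For each $\gamma$, apply (∗) to the map
$$p_\gamma(x)=(f(x),\,g_\gamma(x),\,e_x(\gamma))$$
onto its image. Let $I_\gamma$ be the set of third coordinates of the resulting small set $S$. Put
$$B_\gamma=\{x>\gamma:e_x(\gamma)\in I_\gamma\},$$
and let $h_\gamma$ equal $g_\gamma$ on $B_\gamma$ and $f$ elsewhere.

The value $h_\gamma(x)$ is the second coordinate of $p_\gamma(x)$ if the third lies in $I_\gamma$, and the first coordinate otherwise. So $h_\gamma$ factors through $p_\gamma$ and agrees with $g_\gamma$ on $p_\gamma^{-1}[S]$. Thus $v(h_\gamma)=v(g_\gamma)\ne v(f)$.

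As $\theta^{<\kappa}=\theta$, there is a set $\Gamma$ of $\kappa$ indices on which $I_\gamma$ has a constant value $I$. Each $x$ lies in at most $|I|<\kappa$ of the sets $B_\gamma$ with $\gamma\in\Gamma$, because $e_x$ is injective on $x$. Therefore
$$p(x)=\bigl(f(x),\ \{(\gamma,h_\gamma(x)):\gamma\in\Gamma,\ x\in B_\gamma\}\bigr)$$
takes at most $\lambda^{<\kappa}=\lambda$ values. The maps $f$ and $h_\gamma$, for $\gamma\in\Gamma$, all factor through $p$.

Take a small $S$ for $p$ by (∗). As $\kappa$ is regular, some $\gamma\in\Gamma$ occurs as an index in no member of $S$. Then $h_\gamma$ and $f$ agree on $p^{-1}[S]$. So $v(h_\gamma)=v(f)$, a contradiction.

*Step 2. One small set works for all $f$.*

For each $\delta<\theta^+$ of cofinality $\kappa$, choose a retraction $r_\delta:X\to\delta$ and a small $\lambda$-support $S_\delta$ of $Fr_\delta(a)$. The set $S_\delta$ is bounded in $\delta$. By Fodor's lemma and $\theta^{<\kappa}=\theta$, there is one set $S$ with $S_\delta=S$ for unboundedly many $\delta$.

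Let $f,g:X\to\lambda$ agree on $S$. Choose such a $\delta$ above $\gamma(f)$ and $\gamma(g)$. Then
$$v(f)=v(fr_\delta)=v(gr_\delta)=v(g).\qquad∎$$

## 3. One fixed point suffices

**Proposition 3.** Assume $|F\lambda|\le\lambda$, $D(\lambda)$, and one of the following:

1. $\kappa=\omega$ and $|F^\omega1|\le\lambda$;
2. $\kappa>\omega$ and $F$ is an endofunctor of $\mathbf{Set}_{\le\lambda}$;
3. $\kappa>\omega$, $F$ is a set functor, and $\lambda^\kappa<\lambda^{+\omega}$.

Then $F$ has a terminal coalgebra of size at most $\lambda$.

*Proof.* If $F1=\emptyset$, the empty coalgebra is the only one. So assume $F1\ne\emptyset$; there is then a one-point coalgebra.

Form the terminal chain $F^\alpha1$ for $\alpha<\kappa$, applying $F$ at successors and taking limits at limit ordinals. A coalgebra $(X,\xi)$ induces a cone $\xi_\alpha:X\to F^\alpha1$ with $\xi_{\alpha+1}=F\xi_\alpha\circ\xi$. By induction, each $F^\alpha1$ is nonempty and has size at most $\lambda$, using $\lambda^{<\kappa}=\lambda$ at limits.

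Let $Z$ be the limit of this chain in $\mathbf{Set}$, so $|Z|\le\lambda^\kappa$. Write $\pi_\alpha$ for its projections and for their restrictions to subsets. The cone of $(X,\xi)$ gives a map $\xi^*:X\to Z$. Two facts follow by induction on $\alpha$.

- (a) A homomorphism $h:(X,\xi)\to(Y,\sigma)$ satisfies $\sigma^*h=\xi^*$.
- (b) If $Y\subseteq Z$ and $\sigma:Y\to FY$ satisfies $F\pi_\alpha\circ\sigma=\pi_{\alpha+1}$ for all $\alpha<\kappa$, then $\sigma^*$ is the inclusion.

Let $T\subseteq Z$ be the union of the images of all the maps $\xi^*$.

*Step 1: $|T|\le\lambda$.* In case 1 this is immediate. In the other cases, take a coalgebra $(X,\xi)$ and a point $t$ of $Y=\xi^*[X]$. Regard $\xi^*$ as a map onto $Y$. For each $y\in Y$, choose a preimage $x_y$ and put $a_y=F\xi^*(\xi(x_y))\in FY$. Then
$$F\pi_\alpha(a_y)=\pi_{\alpha+1}(y)\qquad(\alpha<\kappa).$$

Each $a_y$ has a small $\lambda$-support $S_y\subseteq Y$, by Lemma 1 in case 2 and by Lemma 2 in case 3. Since $\kappa$ is regular and uncountable, there is a small $S\subseteq Y$ containing $t$ such that $S_y\subseteq S$ for all $y\in S$.

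Choose a retraction $r:Y\to S$, and define $\sigma:S\to FS$ by $\sigma(y)=Fr(a_y)$. For $y\in S$, the maps $\pi_\alpha r$ and $\pi_\alpha$ agree on $S_y$, and their codomain has size at most $\lambda$. Hence
$$F\pi_\alpha(\sigma(y))=F\pi_\alpha(a_y)=\pi_{\alpha+1}(y).$$
By (b), $\sigma^*(t)=t$.

Thus every point of $T$ comes from a small coalgebra. Up to isomorphism, the number of small coalgebras with a chosen point is at most
$$\sum_{0<\rho<\kappa}\rho\cdot|F\rho|^\rho\le\lambda.$$

*Step 2: the maps $F\pi_\alpha$ are jointly injective on $FT$.* This argument follows Worrell [W]. Given $a,b\in FT$, Lemma 1 provides a common small support $S$. By regularity of $\kappa$, some $\pi_\alpha$ is injective on $S$. Choose $g:F^\alpha1\to T$ such that $g\pi_\alpha$ fixes $S$ pointwise. Then $a=Fg(F\pi_\alpha(a))$ and $b=Fg(F\pi_\alpha(b))$, which proves the claim.

*Step 3: $T$ is terminal.* Now regard each $\xi^*$ as a map into $T$. If $t=\xi^*(x)$, the element $a=F\xi^*(\xi(x))$ satisfies $F\pi_\alpha(a)=\pi_{\alpha+1}(t)$ for all $\alpha$. By Step 2 it depends only on $t$; call it $\tau(t)$.

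Every $\xi^*$ is then a homomorphism into $(T,\tau)$. By (b), $\tau^*$ is the identity. So by (a), every homomorphism $(X,\xi)\to(T,\tau)$ equals $\xi^*$. ∎

## 4. The size of a terminal coalgebra

The necessity of our criterion rests on the following dichotomy.

**Proposition 4.** Let a set functor $F$ have a terminal coalgebra $(T,\tau)$ of infinite size $\lambda$, and suppose no cardinal $\le\lambda$ is measurable. Then at least one of the following holds:

1. $\lambda^{\aleph_0}=\lambda$;
2. on nonempty sets of size at most $\lambda$, $F$ is naturally isomorphic to $X\mapsto A+B\times X$ for some sets $A,B$.

In both cases $|F^\omega1|\le\lambda$.

*Proof.* By Lambek's lemma $\tau$ is bijective. So all the sets $F^n1$ are nonempty and of size at most $\lambda$. If $\lambda^{\aleph_0}=\lambda$, we are done.

Assume $\lambda^{\aleph_0}>\lambda$. By Lemma 1, each $a\in FX$ with $0<|X|\le\lambda$ has a finite support, and hence a least support $\operatorname{supp}a$. Clearly $\operatorname{supp}Ff(a)\subseteq f[\operatorname{supp}a]$. Equality holds if $f$ is injective on $\operatorname{supp}a$: apply the inclusion again to a map $g$ for which $gf$ fixes $\operatorname{supp}a$ pointwise.

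*Claim. All these least supports have at most one element.*

Otherwise, for some $n\ge2$, there is $a\in F\{0,\dots,n-1\}$ with full support. For $t\in T$ write $\operatorname{supp}t$ for $\operatorname{supp}\tau(t)$. For $y\in T$ and an injective tuple $c\in T^{n-1}$, regard $(y,c)$ as a map $n\to T$ and put
$$m(y,c)=\tau^{-1}\bigl(F(y,c)(a)\bigr).$$
We identify a tuple with its set of entries when convenient. Always $|\operatorname{supp}m(y,c)|\le n$, and
$$\operatorname{supp}m(y,c)=\{y\}\cup c\qquad\text{if }y\notin c.\tag{1}$$

If $y$ is the $j$-th entry of $c$, then $\tau(m(y,c))=Fc(a_j)$, where $a_j\in F(n-1)$ is obtained from $a$ by identifying two variables. If $a_j$ has empty support, this value is independent of $c$. Otherwise its support meets $c$. Hence there is a finite $E\subseteq T$ such that, for all $y$ and $c$,
$$m(y,c)\in E\quad\text{or}\quad\operatorname{supp}m(y,c)\text{ meets }c.\tag{2}$$

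Choose pairwise disjoint injective tuples $c_i\in(T\setminus E)^{n-1}$ for $i<\lambda$. Let $\Gamma(j)$ be the set of $i\ne j$ such that $c_i$ meets $\operatorname{supp}t$ for some $t\in c_j$ with $|\operatorname{supp}t|\le n$. Then $|\Gamma(j)|\le n(n-1)$.

By de Bruijn and Erdős [dBE], a set carrying a set mapping of bounded finite size is a finite union of free sets. So there is $J\subseteq\lambda$ of size $\lambda$ with $i\notin\Gamma(j)$ for all $i,j\in J$. By (2),
$$m(y,c_i)\notin c_j\qquad\text{for all }y\in T\text{ and distinct }i,j\in J.\tag{3}$$

Partition $J$ into sets $J_k$, $k<\omega$, each of size $\lambda$. Given $(i_k)\in\prod_kJ_k$, there are $x_k\in T$ with
$$x_k=m(x_{k+1},c_{i_k})\qquad(k<\omega).$$
To obtain them, enlarge the coalgebra $T$ by new states $z_k$ with structure $F(z_{k+1},c_{i_k})(a)$. The homomorphism from this coalgebra to $T$ is the identity on $T$; let $x_k$ be the image of $z_k$.

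By (3), $x_{k+1}$ lies in no $c_j$ with $j\in J_k$. So (1) gives $\operatorname{supp}x_k=\{x_{k+1}\}\cup c_{i_k}$. Thus $i_k$ is the only $j\in J_k$ for which $c_j$ meets $\operatorname{supp}x_k$, and $x_{k+1}$ is the remaining element of that support. Therefore $x_0$ determines the whole sequence $(i_k)$. This gives $\lambda^{\aleph_0}\le|T|=\lambda$, a contradiction. The claim follows.

Let $A$ be the set of elements of $F1$ with empty support, and let $B=F1\setminus A$. View $x\in X$ as a map $1\to X$. Define $A+B\times X\to FX$ by sending $e\in A$ to $Fx(e)$ for any $x$, and $(b,x)$ to $Fx(b)$. This map is natural, and it is onto by the claim. It is injective because $FX\to F1$ recovers $e$ or $b$, and $\operatorname{supp}Fx(b)=\{x\}$. So alternative 2 holds.

It follows that $F^\omega1\cong(B^*\times A)+B^\omega$. Each of these words is realized in a countable coalgebra, namely the coalgebra of its suffixes. That coalgebra maps to $T$. Hence the canonical map $T\to F^\omega1$ is onto. ∎

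## 5. Proofs of Theorems A–D

**Theorem A.** If $F1=\emptyset$, then $F$ is constantly empty and the assertion is trivial. So assume $F1\ne\emptyset$. Then $F^\omega1$ is nonempty, and so is $\nu F$ if it exists.

Suppose a nonempty finite $X$ satisfies $|FX|\le|X|$. Then $|F^n1|\le|X|$ for all $n$. The connecting maps are split surjections, so they are eventually bijective. Hence $\nu F\cong F^\omega1$, and this set has size at most $|X|$.

Together with Proposition 4, this shows that $X=\nu F$ satisfies both inequalities whenever $\nu F$ exists. It also proves sufficiency, with $|\nu F|\le|X|$, for finite $X$.

Now let a set $X$ of infinite size $\lambda$ satisfy both inequalities, and define $\kappa$ as in Section 2. By (H1), $D(\lambda)$ holds. If $\kappa=\omega$, apply Proposition 3(1). If $\kappa>\omega$, apply Proposition 3(3), whose arithmetic hypothesis we check in two cases.

- If $\lambda\le2^\kappa$, then $\lambda^\kappa=2^\kappa<(2^{<\kappa})^{+\omega}\le\lambda^{+\omega}$ by (H2).
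- If $\lambda>2^\kappa$, then $\lambda^\kappa\le\lambda^+$ by the singular cardinal hypothesis [J, Theorem 5.22], which follows from (H1) [DJ].

Thus $\nu F$ exists and $|\nu F|\le|X|$. ∎

**Theorem B.** A cofree coalgebra on a set $C$ is a terminal coalgebra for $C\times F(-)$. Suppose $\lambda\ge|C|$ is infinite and $|F\lambda|\le\lambda=\lambda^{\aleph_0}$. Then $\lambda$ satisfies the criterion of Theorem A for $C\times F$. This proves sufficiency.

Conversely, suppose all cofree coalgebras exist. We may assume $F1\ne\emptyset$. For infinite $C$, the cardinal $\lambda_C=|\nu(C\times F)|$ satisfies $\lambda_C\ge|C|$ and $|F\lambda_C|\le\lambda_C$. If $\lambda_C^{\aleph_0}=\lambda_C$ for arbitrarily large $C$, we are done.

Otherwise, alternative 2 of Proposition 4 holds for $C\times F$ for all large $C$. The elements $(c,a)$ and $a$ have the same supports. So for every nonempty $X$, each element of $FX$ has a one-point support, and $|FX|\le|F1|\cdot|X|$. Every sufficiently large $\lambda=\lambda^{\aleph_0}$ is then as required. ∎

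**Theorem C.** Here $\kappa=\lambda$. So $D(\lambda)$ is vacuous and $\lambda^\kappa=2^\lambda$, and Proposition 3(3) applies.

Under GCH, the hypotheses on $\lambda$ hold for every uncountable regular cardinal. If the initial algebra has size $\lambda$, then $|F\lambda|=\lambda$, so $|\nu F|\le\lambda$. Equality holds because the initial algebra embeds in $\nu F$ [A21, Proposition 4.1]. ∎

**Theorem D.** If $\lambda^{\aleph_0}=\lambda$, apply Proposition 3(2). Either (H1) or $\lambda<\aleph_\omega$ supplies $D(\lambda)$.

Conversely, as in [A21, §6], let $T$ be terminal for $\lambda\times(-)$ on $\mathbf{Set}_{\le\lambda}$. Each $s:\omega\to\lambda$ gives the coalgebra $n\mapsto(s(n),n+1)$ on $\omega$. The image of $0$ in $T$ determines $s$. So $\lambda^{\aleph_0}\le|T|\le\lambda$. ∎

## 6. A counterexample from a strongly compact cardinal

We prove Theorem E(1). Let $\mu$ be strongly compact. Let $\beta_\mu X$ be the set of $\mu$-complete ultrafilters on $X$, with maps acting by pushforward. Put
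$$FX=[\mu]^{<\mu}\times\beta_\mu X.$$

Let $\lambda>\mu$ be any strong limit cardinal of cofinality $\omega_1$. Every $\mu$-complete ultrafilter on $\lambda$ concentrates on a bounded set. Hence $|F\lambda|=\lambda=\lambda^{\aleph_0}$, and $F$ meets the criteria of both Theorem A and Theorem B. We show that it has no terminal coalgebra.

For $\theta\ge\mu$, strong compactness gives a $\mu$-complete ultrafilter $U$ on $K=[\theta]^{<\mu}$ that contains $\{\sigma:\gamma\in\sigma\}$ for every $\gamma<\theta$. Put $C=K\times[\mu]^{<\mu}$. For $y\in K$, define $f_y:K\to C$ by
$$f_y(\sigma)=\bigl(\sigma,\ \{\operatorname{otp}(\sigma\cap\gamma):\gamma\in y\cap\sigma\}\bigr),$$
where otp denotes order type. Give $C$ the coalgebra structure $(y,\ell)\mapsto(\ell,(f_y)_*U)$.

We claim that every homomorphism $h$ out of $C$ is injective. Points identified by $h$ have the same second coordinate. If $h$ is not injective, choose distinct identified points $(y,\ell)$ and $(y',\ell)$ with $\gamma=\min(y\triangle y')$ as small as possible. Say $\gamma\in y$.

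By minimality, the first coordinates of any two identified points agree below $\gamma$. So
$$W=\{(\sigma,k)\in C:\operatorname{otp}(\sigma\cap\gamma)\in k\}$$
is a union of fibres of $h$. Since $h_*(f_y)_*U=h_*(f_{y'})_*U$, the set $W$ belongs to both or neither of $(f_y)_*U$ and $(f_{y'})_*U$. But whenever $\gamma\in\sigma$, we have $f_y(\sigma)\in W$ and $f_{y'}(\sigma)\notin W$. This contradiction proves the claim.

A terminal coalgebra would therefore have size at least $\theta$ for every $\theta$. ∎

## 7. A counterexample from a measurable cardinal

**Proposition 5.** Let $\mu$ be measurable. In some forcing extension there are an $\omega_1$-indecomposable ultrafilter $U$ on the set $\mu$ and functions $\psi_i:\omega_1\to\omega_1$, for $i<\mu$, such that
$$E_\beta=\{i:\psi_i(\alpha)\ge\beta\text{ for some }\alpha<\beta\}\in U\qquad(0<\beta<\omega_1).$$

The forcing is a variant of Asperó's forcing for adding many Baumgartner clubs [As]. The construction of the ultrafilter from closure points is related to Huberich's [H].

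Call an ordinal *closed* if it has the form $\omega^\varepsilon$ with $\varepsilon\ge1$. For closed $\rho$, a finite union of sets of ordinals of order type less than $\rho$ again has order type less than $\rho$.

**Lemma 6.** Let $(w_\xi)_{\xi<\omega_1}$ be pairwise disjoint finite sets of ordinals, and let $\rho<\omega_1$ be closed. There is a countable $J\subseteq\omega_1$ such that every set of ordinals of order type less than $\rho$ is disjoint from some $w_\xi$ with $\xi\in J$.

*Proof.* Pass to an uncountable subfamily in which all sets have the same size $n$ and, for each $k<n$, the $k$-th elements increase with $\xi$. Let $J$ consist of its first $\rho$ indices. If $B$ meets every $w_\xi$ with $\xi\in J$, then for some $k$ the indices whose $k$-th element lies in $B$ have order type $\rho$. So $\operatorname{otp}B\ge\rho$. ∎

*Proof of Proposition 5.* It suffices to treat limit $\beta$, since we can afterwards replace $\psi_i(\alpha)$ by $\max(\psi_i(\alpha),\alpha+1)$. Throughout, $\chi$ is a sufficiently large regular cardinal.

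**Step 1: preparation.** Add, by countable initial segments, a function $g$ from $\omega_1$ to the countable closed ordinals. This forcing is countably closed. It preserves the measurability of $\mu$ by the Lévy–Solovay theorem.

In the extension, the countable sets $x\subseteq\mu$ with $x\cap\omega_1\in\omega_1$ and $\operatorname{otp}x<g(x\cap\omega_1)$ form a stationary set. To see this, take a condition, a name for a function $[\mu]^{<\omega}\to\mu$, and a countable $N\prec H_\chi$ containing both. The union of an $N$-generic sequence below the condition has domain $\delta=N\cap\omega_1$, and it forces $N\cap\mu$ to be closed under the function. Extend it by choosing $g(\delta)>\operatorname{otp}(N\cap\mu)$.

Call this extension $V$ from now on.

**Step 2: the main forcing.** For a set $X$ of ordinals, let $P_X$ consist of the pairs $p=(s_p,t_p)$ such that:

- $s_p$ is a finite partial function from $X\times\omega_1$ to $\omega_1$;
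- $t_p\subseteq X\times(\omega_1\setminus\{0\})$, each section $t_p^\delta=\{i:(i,\delta)\in t_p\}$ has order type less than $g(\delta)$, and only finitely many sections are nonempty;
- if $(i,\delta)\in t_p$, $\alpha<\delta$ and $s_p(i,\alpha)$ is defined, then $s_p(i,\alpha)<\delta$.

Order $P_X$ by reverse inclusion in both components. We call the elements of $t_p$ *promises*. Let $u(p)$ be the finite set of coordinates $i$ occurring in $\operatorname{dom}s_p$. The *height* of $p$ is the largest of the ordinals $\alpha$, $s_p(i,\alpha)$ and $\delta$ occurring in $p$, or $0$ if there are none.

The union of two conditions is a condition if their functions are compatible and each keeps the other's promises. In particular, $P_{X\cup Y}\cong P_X\times P_Y$ for disjoint $X,Y$. A generic filter for $P_\mu$ gives functions $\psi_i:\omega_1\to\omega_1$. They are total because the value $0$ can always be added.

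**Step 3: $P_\mu$ preserves $\omega_1$.** Suppose $p$ forces $\dot f:\omega\to\omega_1$. By Step 1, choose a countable $N\prec H_\chi$ containing $p,\dot f,g,\mu$ with $\operatorname{otp}(N\cap\mu)<g(\delta)$, where $\delta=N\cap\omega_1$. Extend $p$ to $q$ by adding the promises $(N\cap\mu)\times\{\delta\}$. We show that $q$ forces $\operatorname{ran}\dot f\subseteq\delta$.

Let $r\le q$ decide $\dot f(n)$. Put $u=u(r)\cap N$, and let $r^-$ be the restriction of both components of $r$ to $u\times\delta$. It is finite, and its values lie below $\delta$ by the promises of $q$. So $r^-\in N$.

For every countable $C\in N$ with $C\subseteq\mu\setminus u$, the condition $r$ extends $r^-$, decides $\dot f(n)$, and satisfies $u(r)\cap C=\emptyset$. By elementarity, such an extension exists for every countable $C\subseteq\mu\setminus u$. Hence $N$ contains a sequence $(r_\xi)_{\xi<\omega_1}$ of extensions of $r^-$ deciding $\dot f(n)$, with the sets $u(r_\xi)\setminus u$ pairwise disjoint.

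Since $g\in N$, the set $B=\bigcup_{\delta'<\delta}t_r^{\delta'}$ has order type less than some closed $\rho<\delta$. Apply Lemma 6 with $J\in N$. This gives $\xi<\delta$ with $(u(r_\xi)\setminus u)\cap B=\emptyset$. We check that $r\cup r_\xi$ is a condition.

As $r_\xi\in N$, an entry of $s_r$ can conflict with $r_\xi$ only if its argument lies in $(N\cap\mu)\times\delta$. All such entries already belong to $r^-$, and hence to $r_\xi$.

Now take a promise $(i,\delta')$ of $r$.

- If $\delta'\ge\delta$, then $r_\xi$ keeps it, since all its values lie below $\delta$.
- If $\delta'<\delta$ and $i\in u$, it is a promise of $r_\xi$.
- Otherwise $i\in B\setminus u$, so $i\notin u(r_\xi)$.

Thus $r$ and $r_\xi$ decide the same value of $\dot f(n)$, and that value lies in $N$.

**Step 4: extensions of bounded height.** Let $G$ be $P_\mu$-generic over $V$. Let $j:V\to M$ be the ultrapower by a normal measure on $\mu$. Then $j$ fixes $g$ and every condition of $P_\mu$. As $M$ is closed under countable sequences,
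$$j(P_\mu)\cong P_\mu\times R,\qquad R=(P_{[\mu,j(\mu))})^V.$$
Work in $V[G]$.

*Claim. Let $\dot x$ be an $R$-name for an ordinal below $\omega_1^V$, and let $\eta<\omega_1$. There is $\eta'<\omega_1$ such that every condition of height at most $\eta$ has an extension of height less than $\eta'$ forcing $\dot x<\eta'$.*

Suppose not. For each $\xi<\omega_1$, choose a counterexample $p_\xi$ to $\eta'=\xi$, and choose $r_\xi\le p_\xi$ deciding $\dot x$. Pass to an uncountable set of indices on which the sets $u(r_\xi)$ form a $\Delta$-system with root $u$. We may also assume that all $p_\xi$ have the same restriction to the coordinates in $u$, since there are only countably many such restrictions. Put $w_\xi=u(r_\xi)\setminus u$.

Choose a closed $\rho<\omega_1$ above $g(\delta)$ for all $\delta\le\eta$. Take $J$ from Lemma 6 for the remaining indices. Choose a remaining index $\zeta\notin J$ such that:

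- $\zeta$ exceeds $\eta$, and exceeds the height of $r_\xi$ and the value it decides for every $\xi\in J$;
- $w_\zeta$ avoids the countably many coordinates in the promises of these $r_\xi$.

The coordinates in the promises of $p_\zeta$ have order type less than $\rho$. So they avoid $w_\xi$ for some $\xi\in J$.

On the coordinates in $u$, the condition $r_\xi$ contains $p_\zeta$. Outside $u$, neither condition has a function entry at a coordinate that the other uses in any way. Hence $r_\xi\cup p_\zeta\in R$. This condition has height less than $\zeta$ and forces $\dot x<\zeta$, contrary to the choice of $p_\zeta$. The claim follows.

**Step 5: the ultrafilter.** If $G'$ is $R$-generic over $V[G]$, then $j$ lifts to $j:V[G]\to M[G\times G']$. The $\mu$-th term of $j((\psi_i)_{i<\mu})$ is the function added by $G'$ at coordinate $\mu$.

For $f:\mu\to\omega_1$ in $V[G]$, let $\dot x_f$ be an $R$-name for $j(f)(\mu)$. By the claim, there is a limit ordinal $\delta_f<\omega_1$ such that every condition of height less than $\delta_f$ has an extension of height less than $\delta_f$ forcing $\dot x_f<\delta_f$. Put
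$$A_f=\{i<\mu:f(i)<\delta_f\}.$$

We show that the sets $A_f$, together with the sets $E_\beta$ for limit $\beta$, have the finite intersection property. List finitely many of them, without repetition, in increasing order of their ordinals $\delta_f$ and $\beta$. In case of a tie, put the sets $A_f$ first. Starting with the empty condition of $R$, treat the sets in this order. At each stage, the current height will be less than the ordinal about to be treated.

- For $A_f$, extend to a condition of height less than $\delta_f$ forcing $\dot x_f<\delta_f$.
- For $E_\beta$, choose $\alpha<\beta$ above the current height and add the entry $s(\mu,\alpha)=\beta$. No promise applies to this entry, and the new height is $\beta$.

The final condition forces $\mu$ to belong to the $j$-image of the intersection. By elementarity, the intersection is nonempty.

Any ultrafilter $U\in V[G]$ containing all the sets $A_f$ and $E_\beta$ is as required. ∎

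*Proof of Theorem E(2).* Start in the model $V_1$ of Proposition 5. Let $\lambda>\mu$ be a strong limit cardinal of cofinality $\omega_1$, and add $\lambda$ Cohen reals. In the extension,
$$2^{\aleph_0}=\lambda=\lambda^{\aleph_0}<\lambda^{\aleph_1}.$$
Extend $U$ to an ultrafilter $U'$, and use the ultrapower by $U'$ to define
$$F_0X=\lambda\times(X^\mu/U').$$

*First, $|F_0\lambda|=\lambda$.* We use a counting argument of Raghavan and Shelah [RS]. Given a name for $f:\mu\to\lambda$, choose in $V_1$, for each $i<\mu$, a countable maximal antichain deciding $f(i)$, labelled with the decided values. Each labelled antichain mentions only a bounded set of ordinals below $\lambda$.

Since $U$ is $\omega_1$-indecomposable, one bound $\gamma<\lambda$ works for all $i$ in some $A\in U$. The family of labelled antichains indexed by $A$ determines $f$ modulo $U'$. In $V_1$ there are at most $\sum_{\gamma<\lambda}2^{|\gamma|+|\mu|}=\lambda$ such families. So $F_0$ restricts to an endofunctor of $\mathbf{Set}_{\le\lambda}$.

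*Next, we build a large coalgebra with no proper quotient.* Let $C$ be the set of all functions $\omega_1\to\lambda$. Fix an injective coding $\langle-\rangle$ of sequences in $\lambda$ of countable length by elements of $\lambda$. For $x\in C$ and $i<\mu$, define $x^i\in C$ by
$$x^i(\alpha)=\bigl\langle x{\restriction}(\psi_i(\alpha)+1)\bigr\rangle.$$
Give $C$ the $F_0$-coalgebra structure $x\mapsto(x(0),[i\mapsto x^i]_{U'})$.

Every homomorphism $h$ out of $C$ is injective. Otherwise, choose $x\ne y$ with $h(x)=h(y)$ whose first difference $\beta$ is as small as possible. Then $x(0)=y(0)$, so $\beta>0$. Also $h(x^i)=h(y^i)$ for $U'$-almost all $i$, and hence for some $i\in E_\beta$. But for this $i$, the functions $x^i$ and $y^i$ differ below $\beta$, contradicting minimality.

The subsets of $C$ of size at most $\lambda$ that are closed under all the maps $x\mapsto x^i$ form a directed family of subcoalgebras covering $C$. Suppose $F_0$ had a terminal coalgebra $T$ in $\mathbf{Set}_{\le\lambda}$. Then their homomorphisms to $T$ would glue to a homomorphism $C\to T$. This is impossible, since $|C|>\lambda$. So $\mathbf{Set}_{\le2^{\aleph_0}}$ is not algebraically cocomplete.

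*Finally, we construct $F$ and $F'$.* Let $QX=\{S\subseteq X:|S|>\lambda\}\cup\{\emptyset\}$. Put $Qf(S)=f[S]$ if this set has size greater than $\lambda$, and $Qf(S)=\emptyset$ otherwise. Define
$$FX=F_0X+QX,\qquad F'X=(\lambda\times X)+QX.$$
Both sets have size $1$ for $X=\emptyset$, size $\lambda$ for $0<|X|\le\lambda$, and size $2^{|X|}$ for $|X|>\lambda$. Also $|F^\omega1|=|F'^\omega1|=\lambda$.

Regard $C$ as an $F$-coalgebra. The same argument shows that all homomorphisms out of it are injective. A terminal $F$-coalgebra would therefore be a fixed point of size greater than $\lambda$, and $F$ has none.

On sets of size at most $\lambda$, the functor $F'$ equals $(\lambda\times-)+1$. Its terminal chain stays among these sets and converges at $\omega$. So $\nu F'$ exists. ∎
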